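\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Energy balance without regularity of density or pressure]{Onsager-critical energy balance for inhomogeneous incompressible fluids without regularity of the density or the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak solution of the density-dependent incompressible Euler or Navier--Stokes equations on $\T^d$ satisfies the energy balance if $u\in L^3_tB^{1/3}_{3,c_0}$ and the density is bounded. Nothing is assumed about the pressure, the smoothness of the density, vacuum, or regularity in time, and the viscosity may depend on the density. We also treat unbounded densities and the local energy balance. On $\T^2$, we show that every Navier--Stokes solution in the energy class with bounded density satisfies the energy equality. The proof compares the solution, over short time intervals, with explicit Lipschitz divergence-free fields of small acceleration.
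\end{abstract}

\maketitle

\section{Introduction}

On $(0,T)\times\T^d$, where $\T^d=\R^d/\Z^d$ and $d\ge2$, consider
\begin{equation}\label{eq:sys}
\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv S+F,\qquad \dv u=0 .
\end{equation}
The Euler equations have $S=0$. The Navier--Stokes equations have $S=\mu\nabla u$, or $S=\mu(\rho)(\nabla u+\nabla u^{\mathsf T})$ if the viscosity depends on the density. With $E(t)=\frac12\int_{\T^d}\rho|u|^2(t,x)\,dx$, the energy balance is
\begin{equation}\label{eq:bal}
E(t)-E(s)=\int_s^t\!\!\int_{\T^d}(F\cdot u-S:\nabla u).
\end{equation}

We use a smooth Littlewood--Paley decomposition $v=\bar v+\sum_{j\ge0}v_j$, where $\bar v$ is the mean and $v_j$ has frequencies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. We write $v_{>J}=\sum_{j>J}v_j$, $\|\cdot\|_r=\|\cdot\|_{L^r(\T^d)}$, and
\[
\|v\|_{B^{\alpha}_{r,\infty}}=|\bar v|+\sup_j2^{\alpha j}\|v_j\|_r,\qquad
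\|v\|_{B^0_{r,1}}=|\bar v|+\sum_j\|v_j\|_r .
\]
The subspace $B^\alpha_{r,c_0}\subset B^\alpha_{r,\infty}$ is defined by $2^{\alpha j}\|v_j\|_r\to0$.

\subsection{Previous results}

For constant density, Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS}, refining \cite{CET}, proved conservation of energy when $u\in L^3_tB^{1/3}_{3,c_0}$, and more generally when $\int_0^T2^j\|u_j\|_3^3\,dt\to0$. For variable density, the best criteria of this type known to me are the following.

\begin{itemize}
\item Leslie and Shvydkoy \cite{LS} proved \eqref{eq:bal} for the Euler equations and for constant viscosity when, for some $a,b$ with $\frac1a+\frac3b=1$,
\begin{equation}\label{eq:LS}
0<\underline\rho\le\rho\le\overline\rho,\qquad \rho\in L^a_tB^{1/3}_{a,\infty},\qquad u\in L^b_tB^{1/3}_{b,c_0},\qquad p\in L^{b/2}_tB^{1/3}_{b/2,\infty}.
\end{equation}
\item Feireisl, Gwiazda, \'Swierczewska-Gwiazda and Wiedemann \cite{FGSW} proved the local energy balance for Euler, allowing vacuum. They assume an integrability condition on $p$ and Besov regularity in space and time, of order $\alpha$ for $u$ and of order $\beta$ for $\rho$ and $\rho u$, with $2\alpha+\beta>1$.
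\item Chen and Yu \cite{CY} removed the hypothesis on the pressure for Euler with bounded density. They require either $\rho\in L^a_tW^{1,a}$ and $u\in L^b_tB^\alpha_{b,\infty}$ with $\alpha>\frac13$ and $\frac1a+\frac3b\le1$, or additional Besov regularity of $u$ in time.
\item Nguyen, Nguyen and Tang \cite{NNT1} reached $u\in L^3_tB^{1/3}_{3,c_0}$ for Euler. They assume $\rho\in L^\infty_tC^{2/3}$, $p\in L^{3/2}_{t,x}$, and conditions on $1/\rho$ and $\partial_t\rho$ near vacuum.
\end{itemize}

For Navier--Stokes, criteria such as $u\in L^4_{t,x}$ were obtained in \cite{NNT2,YWW} under further hypotheses on the pressure or on derivatives of the density. In the plane, with constant viscosity and no vacuum, the energy equality was proved by \v Skondri\'c \cite{Sk}; see also \cite{CDSV}. With vacuum and variable viscosity, P.-L.~Lions \cite{L} constructed weak solutions satisfying the energy inequality. In two dimensions, Peng and Wang \cite{PW} constructed such solutions with more regularity at positive times, provided the viscosity is close to a constant.

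Each of the listed criteria needs some regularity of the density, or time regularity of the velocity. The K\'arm\'an--Howarth--Monin relation derived in \cite{LS} suggests that regularity of the density is necessary. We show that it is not.

\subsection{Results}

Throughout the paper,
\[
3\le b\le\infty,\qquad \frac1a+\frac3b=1,\qquad q=\frac{2b}3,\qquad\text{so that}\quad \frac1a+\frac2q=1 .
\]
The main case is that of bounded density, $(a,b,q)=(\infty,3,2)$. We always assume $S,F\in L^2((0,T)\times\T^d)$. No constitutive law for $S$ is used.

\begin{definition}\label{def}
A \emph{weak solution with density in $L^a$} consists of a measurable $\rho\ge0$, a field $u\in L^2(0,T;L^q)$, and a set $\cT\subset[0,T]$ of full measure, with the following properties.
\begin{enumerate}
\item $M:=\sup_{t\in\cT}\|\rho(t)\|_a<\infty$, and $u(t)\in L^q$ is divergence free for every $t\in\cT$.
\item Either $S=0$, in which case all terms containing $S$ are omitted, or $u\in L^2(0,T;H^1)$.
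\item For all $s,t\in\cT$, all smooth $\theta$, and all smooth divergence-free $\psi$ on $[0,T]\times\T^d$,
\begin{align}
\Big[\int\rho\,\theta\Big]_s^t&=\int_s^t\!\!\int\rho\,(\partial_t\theta+u\cdot\nabla\theta),\label{eq:w1}\\
\Big[\int\rho u\cdot\psi\Big]_s^t&=\int_s^t\!\!\int\big(\rho u\cdot(\partial_t\psi+u\cdot\nabla\psi)-S:\nabla\psi+F\cdot\psi\big).\label{eq:w2}
\end{align}
\end{enumerate}
\end{definition}

Every distributional solution in these classes has such a set $\cT$: take the Lebesgue points of $t\mapsto(\rho,\rho u)(t)\in L^1$ and discard a null set. For a solution of the Cauchy problem with data $(\rho_0,\rho_0u_0)$, where $u_0\in L^q$ is divergence free, one may include $0$ in $\cT$. In the formulation of \cite{LS}, $\cT=[0,T]$. No energy inequality is assumed.

Set
\[
\delta_j=\int_0^T2^j\|u_j(t)\|_3^3\,dt,\qquad \Theta=\liminf_{N\to\infty}\frac1N\sum_{j=0}^N\delta_j .
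\]

\begin{theorem}\label{thm:main}
Let $(\rho,u)$ be a weak solution with density in $L^a$. Assume one of the following.
\begin{itemize}
\item[(A)] $u\in L^3(0,T;B^{1/3}_{b,c_0})$.
\item[(B)] $a=\infty$, $u\in L^3_{t,x}$, $\sup_j\delta_j<\infty$, and $\Theta=0$.
\item[(C)] $a=\infty$, $d=2$, $u\in L^2(0,T;H^1)$, and $E\in L^\infty(0,T)$.
\end{itemize}
Then the energy balance \eqref{eq:bal} holds for all $s,t\in\cT$.
\end{theorem}

The theorem improves the earlier results in the following ways.

\begin{enumerate}
\item By (A) with $b=3$, all of \eqref{eq:LS} can be replaced by
\[
0\le\rho\le\overline\rho,\qquad u\in L^3_tB^{1/3}_{3,c_0}.
\]
This also removes the density regularity in the first theorem of \cite{CY}, and the conditions on density regularity, vacuum and pressure in the incompressible periodic theorem of \cite{NNT1}. Density-dependent viscosity, left open in \cite{LS}, is covered whenever $\mu(\rho)$ is bounded.
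\item By (A) with $b=\infty$, an unforced Euler flow with $u\in L^3_tC^\alpha$, $\alpha>\frac13$, conserves energy for every density of finite mass.
\item Case (B) contains the condition $\delta_j\to0$ of \cite{CCFS}. In particular, $u\in L^2_tH^1\cap L^4_{t,x}$ suffices for every bounded density, because
\[
\delta_j\le\int_0^T2^j\|u_j\|_2\|u_j\|_4^2\,dt\le C\|\nabla u_j\|_{L^2_{t,x}}\|u\|_{L^4_{t,x}}^2\to0 .
\]
\item By (C), every energy-class Navier--Stokes solution on $\T^2$ with bounded density satisfies the energy equality. Vacuum is allowed, and $\mu(\rho)$ need only be bounded.
\end{enumerate}

The exponent $\frac13$ in (A) cannot be lowered for any $b$, even when $\rho\equiv1$, by the counterexamples of Isett \cite{I1} and Giri--Radu \cite{GR}. I do not claim that the relation between $a$ and $b$ is optimal, or that Theorem~\ref{thm:main} contains those cases of \cite{FGSW,CY} in which other hypotheses compensate for a spatially rougher velocity.

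The next theorem is quantitative and local. Define
\[
\cE(t)=E(t)+\int_0^t\!\!\int(S:\nabla u-F\cdot u),
\]
so that \eqref{eq:bal} says that $\cE$ is constant on $\cT$. Constants $C$ depend only on $d$ and on fixed cutoff functions, unless stated otherwise.

\begin{theorem}\label{thm:local}
Let $(\rho,u)$ be a weak solution with $0\le\rho\le M$, $u\in L^3_{t,x}$, and $\sup_j\delta_j<\infty$. Then the distributional derivative $\cE'$ is a measure of total variation at most $CM\Theta$. If, in addition, \eqref{eq:sys} holds in distributions with $p\in L^{3/2}_{t,x}$, then the Duchon--Robert defect \textup{(cf.~\cite{DR})}
\[
\cD=\partial_t\big(\tfrac12\rho|u|^2\big)+\dv\big((\tfrac12\rho|u|^2+p)u-S^{\mathsf T}u\big)+S:\nabla u-F\cdot u
\]
is a measure on $(0,T)\times\T^d$ of total variation at most $CM\Theta$. In particular, $\cD=0$ if $\Theta=0$.
\end{theorem}

Below the critical exponent, we extend Isett's theorem on the regularity of the energy \cite{I2} from constant density to arbitrary density.

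\begin{theorem}\label{thm:holder}
Let $S=0$ and $F=0$, and let $(\rho,u)$ be a weak solution with density in $L^1$ and $u\in L^\infty(0,T;C^\alpha)$, where $0<\alpha\le\frac13$. Then $E$ agrees almost everywhere with a function that is H\"older continuous of exponent $\frac{2\alpha}{1-\alpha}$.
\end{theorem}

\subsection{The method}

We never mollify the equations. Given a time $s$ and a large number $\Lambda$, we split $u(s)$ into localized divergence-free atoms. We discard those that could make the Lipschitz constant exceed $\Lambda$, and translate each remaining atom at a constant velocity. The result is a divergence-free test field with small acceleration on a time interval of length about $1/\Lambda$ (Section~\ref{s:field}). In the critical space, the squared error is $o(1/\Lambda)$ on average over dyadic $\Lambda$ (Section~\ref{s:avg}). The relative energy identity contains no pressure and involves $\rho$ only as a weight. Combined with the antisymmetry of $\cE(t)-\cE(s)$, it bounds the oscillation of $\cE$ on the interval by this squared error (Section~\ref{s:rel}).

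Several ingredients are classical: relative energy \cite{Da,L}, smooth atomic decompositions \cite{FJ}, Lipschitz truncation and its solenoidal versions \cite{AF,BDS}, and frequency envelopes \cite{Tao}. Transporting small scales with a frozen large-scale velocity is familiar from convex integration \cite{DS}, and the time scale $1/\Lambda$ is the one used in \cite{I2}.

\section{Divergence-free fields with small acceleration}\label{s:field}

In this section $v\in L^2(\T^d;\R^d)$ is a fixed divergence-free field. Functions on $\T^d$ are viewed as periodic functions on $\R^d$. Tensors carry the Euclidean norm, and the divergence of a matrix is taken along rows.

\subsection{Atoms}

Fix $\chi\in C_c^\infty(B(0,\sqrt d))$ with $\sum_{n\in\Z^d}\chi(\cdot-n)=1$. For $j\ge0$, let $\ell_j=\sqrt d\,2^{-j}$, and let $\cQ_j=\{j\}\times\Z^d$ be the set of indices of \emph{generation} $j$. For $Q=(j,n)$, put $x_Q=2^{-j}n$, $B_Q=B(x_Q,\ell_j)$, and $\lambda B_Q=B(x_Q,\lambda\ell_j)$.

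The antisymmetric matrix field $(\Psi_j)_{lm}=\Delta^{-1}(\partial_mv_j^l-\partial_lv_j^m)$ satisfies $\dv\Psi_j=v_j$. Define
\[
v_Q=\dv\big(\chi(2^j\cdot-n)\Psi_j\big),\qquad
\gamma_Q=\max_{m=0,1,2}\ell_j^{\,m-1}\|\nabla^mv_Q\|_{L^\infty(\R^d)} .
\]
Then $v_Q\in C_c^\infty(B_Q)$, $\dv v_Q=0$ by antisymmetry, and $\sum_{Q\in\cQ_j}v_Q=v_j$. Put
\[
g_j=\sum_{Q\in\cQ_j}\gamma_Q\mathbf 1_{9B_Q},\qquad G_j=\sum_{i=0}^jg_i .
\]
All our constructions are invariant under integer translations, so these sums, and those below, are periodic. We claim that
\begin{equation}\label{eq:g}
\|g_j\|_r\le C2^j\|v_j\|_r,\qquad 1\le r\le\infty .
\end{equation}
Indeed, by frequency localization, $\nabla^m\Psi_j$ is the convolution over $\R^d$ of $v_j$ with $2^{(m-1)j}2^{jd}K_m(2^j\cdot)$, where $K_m$ is a fixed tensor-valued Schwartz function. Let $\omega_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. For $x\in B_Q$, $y\in9B_Q$ and $m\le3$, it follows that
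\[
|\nabla^m\Psi_j(x)|\le C2^{(m-1)j}(\omega_j*|v_j|)(y).
\]
By the Leibniz rule, $\gamma_Q\le C2^j\,\omega_j*|v_j|$ on $9B_Q$. The balls $9B_Q$ of one generation have bounded overlap, so $g_j\le C2^j\,\omega_j*|v_j|$. Young's inequality gives \eqref{eq:g}.

For an integer $k\ge1$, define
\begin{equation}\label{eq:W}
W_k=W_k[v]=\sum_{j=0}^{3k}2^{-j}\min\big(G_j,\,2^{-k}G_j^2\big),\qquad
\varepsilon_k(v)=\|W_k\|_q+\|v_{>3k}\|_q .
\end{equation}

\begin{proposition}\label{prop:V}
Let $v\in L^q$ be divergence free, $k\ge1$, and $\Lambda=2^k$. There is a smooth divergence-free field $V=V^k[v]$ on $\R\times\T^d$, depending in a Borel way on $v\in L^2$, such that the following hold for $|\tau|\le1/(2\Lambda)$.
\begin{itemize}
\item[(i)] $\|\nabla V(\tau)\|_\infty\le\Lambda$ and $\|V(\tau)\|_q\le Ck\|v\|_q$.
\item[(ii)] $\|v-V(0)\|_q+\Lambda^{-1}\|(\partial_\tau V+V\cdot\nabla V)(\tau)\|_q\le C\varepsilon_k(v)$.
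\item[(iii)] Let $(X,Y)$ be $(L^2,B^0_{2,1})$, $(L^3,B^0_{3,1})$, or $(H^1,H^1)$. If $v\in Y$, then
\[
\sup_{|\tau|\le2^{-k-1}}\|V^k[v](\tau)-v\|_X
\]
is at most $C\|v\|_Y$ and tends to $0$ as $k\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: selection of atoms.} For $Q\in\cQ_j$, let
\[
\Gamma_Q=\sum_{i\le j}\ \sum_{P\in\cQ_i:\ 4B_P\cap4B_Q\ne\emptyset}\gamma_P .
\]
Call $Q$ \emph{good} if $j\le3k$ and $\Gamma_Q\le\Lambda$. Let $\cQ_j'$ be the set of good indices of generation $j$, and put
\[
f_j=\sum_{Q\in\cQ_j'}\gamma_Q\mathbf 1_{4B_Q},\qquad
U_j=\bar v+\sum_{i\le j}\sum_{Q\in\cQ_i'}v_Q,\qquad U=U_{3k}.
\]
We have
\begin{equation}\label{eq:f}
\sum_{i\le j}f_i\le\min(G_j,\Lambda)\qquad\text{for every }j .
\end{equation}
The bound by $G_j$ is clear. For the other bound, fix $y$. Among the good $Q$ with $y\in4B_Q$, if there are any, choose one of largest generation. Every good $P$ with $y\in4B_P$ is counted in $\Gamma_Q$, and $\Gamma_Q\le\Lambda$. This proves \eqref{eq:f}. Consequently,
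\begin{equation}\label{eq:U}
|\nabla U_j|\le\Lambda,\qquad |U-U_j|\le\sum_{i>j}\ell_if_i\le\Lambda\ell_j .
\end{equation}

Suppose that $Q\in\cQ_j$, $j\le3k$, is not good, and let $y\in B_Q$. Every $P\in\cQ_i$ counted in $\Gamma_Q$ satisfies $|y-x_P|<5\ell_j+4\ell_i\le9\ell_i$. Hence $G_j(y)\ge\Gamma_Q>\Lambda$. Summing the discarded atoms, we obtain
\begin{equation}\label{eq:init}
|v-v_{>3k}-U|\le\sum_{j\le3k}\ell_j\,g_j\mathbf 1_{\{G_j>\Lambda\}}\le CW_k .
\end{equation}

\emph{Step 2: motion of the atoms.} For $Q\in\cQ_j'$, set $c_Q=U_j(x_Q)$, and define
\[
Z_j(\tau,x)=\sum_{Q\in\cQ_j'}v_Q(x-\tau c_Q),\qquad V=\bar v+\sum_{j\le3k}Z_j .
\]
This field is smooth, periodic and divergence free, and $V(0)=U$. Modulo periodicity, only finitely many indices are involved. The atoms $v_Q$ and the numbers $\Gamma_Q$ depend continuously on $v\in L^2$, so $V$ depends on $v$ in a Borel way.

Fix $|\tau|\le1/(2\Lambda)$ and let $\Phi(y)=y+\tau U(y)$. By \eqref{eq:U}, $\Phi$ is a diffeomorphism of $\T^d$ with Jacobian at most $(3/2)^d$. Thus
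\begin{equation}\label{eq:cv}
\|\varphi\|_r\le C\|\varphi\circ\Phi\|_r\qquad\text{for all }\varphi\text{ and }1\le r\le\infty .
\end{equation}
For $Q\in\cQ_j'$, \eqref{eq:U} also gives $|U(y)-c_Q|\le\Lambda(\ell_j+|y-x_Q|)$. If $\Phi(y)-\tau c_Q\in B_Q$, we therefore have $|y-x_Q|<\ell_j+\frac12(\ell_j+|y-x_Q|)$. In other words,
\begin{equation}\label{eq:supp}
\Phi(y)-\tau c_Q\in B_Q\quad\Longrightarrow\quad y\in3B_Q .
\end{equation}
It follows that $|(\nabla^mZ_j)(\tau,\Phi(y))|\le\ell_j^{1-m}f_j(y)$ for $m=0,1,2$. Taking $m=1$ and using \eqref{eq:f} gives $|\nabla V|\le\Lambda$. Using $f_j\le g_j$, \eqref{eq:g} and \eqref{eq:cv} gives
\begin{equation}\label{eq:Z}
\|\nabla^mZ_j(\tau)\|_r\le C2^{mj}\|v_j\|_r,\qquad m=0,1,2,\quad 1\le r\le\infty .
\end{equation}
Summing the case $m=0$, $r=q$ over $j\le3k$ completes the proof of (i).

\emph{Step 3: the acceleration.} Let
\[
H(y)=\sum_{Q\text{ good}}\gamma_Q\mathbf 1_{3B_Q}(y)\,|U(y)-c_Q| .
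\]
By \eqref{eq:supp} and the mean value theorem,
\[
|V(\tau,\Phi(y))-U(y)|\le\sum_{Q\text{ good}}\big|v_Q\big(y+\tau(U(y)-c_Q)\big)-v_Q(y)\big|\le|\tau|H(y).
\]
Since
\[
(\partial_\tau V+V\cdot\nabla V)(\tau,x)=\sum_{Q\text{ good}}\big((V(\tau,x)-c_Q)\cdot\nabla\big)v_Q(x-\tau c_Q),
\]
we deduce from \eqref{eq:supp} and \eqref{eq:f} that
\begin{equation}\label{eq:acc}
|\partial_\tau V+V\cdot\nabla V|(\tau,\Phi(y))
\le\sum_{Q\text{ good}}\gamma_Q\mathbf 1_{3B_Q}(y)\big(|\tau|H(y)+|U(y)-c_Q|\big)\le\tfrac32H(y).
\end{equation}

To bound $H$, let $Q\in\cQ_j'$ and $y\in3B_Q$, and let $z$ lie on the segment from $x_Q$ to $y$. If $z\in B_P$ with $P\in\cQ_i'$ and $i\le j$, then $|y-x_P|<3\ell_j+\ell_i\le4\ell_i$. Hence $|\nabla U_j(z)|\le\sum_{i\le j}f_i(y)$. Together with \eqref{eq:U}, this gives
\[
|U(y)-c_Q|\le3\ell_j\sum_{i\le j}f_i(y)+\sum_{i>j}\ell_if_i(y)\le3\sum_i\ell_{\max(i,j)}f_i(y).
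\]
By \eqref{eq:f} and the inequality $\min(G,\Lambda)^2\le\Lambda\min(G,G^2/\Lambda)$ for $G\ge0$,
\[
H\le3\sum_{i,j}\ell_{\max(i,j)}f_if_j\le6\sum_{j\le3k}\ell_j\Big(\sum_{i\le j}f_i\Big)^2\le C\Lambda W_k .
\]
Now (ii) follows from \eqref{eq:init}, \eqref{eq:acc} and \eqref{eq:cv}.

\emph{Step 4: convergence.} For $i\le j$, integration by parts and \eqref{eq:Z} give
\[
\Big|\int\nabla Z_i:\nabla Z_j\Big|\le\|\Delta Z_i\|_2\|Z_j\|_2\le C2^{i-j}\big(2^i\|v_i\|_2\big)\big(2^j\|v_j\|_2\big).
\]
Hence, for every $J\ge-1$, uniformly in $k$ and $|\tau|\le2^{-k-1}$,
\begin{equation}\label{eq:tails}
\Big\|\sum_{j>J}Z_j\Big\|_{H^1}^2\le C\sum_{j>J}4^j\|v_j\|_2^2,\qquad
\Big\|\sum_{j>J}Z_j\Big\|_r\le C\sum_{j>J}\|v_j\|_r .
\end{equation}
The case $J=-1$ gives the bound in (iii). Now fix $J$. For large $k$, every index of generation at most $J$ is good, and its velocity $c_Q$ does not depend on $k$. Thus $\sum_{j\le J}Z_j(\tau)\to\sum_{j\le J}v_j$ in $C^1$ as $k\to\infty$, uniformly for $|\tau|\le2^{-k-1}$. Letting $J\to\infty$ and using \eqref{eq:tails} proves (iii).
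\end{proof}

\section{Averaging over the Lipschitz constant}\label{s:avg}

\begin{lemma}\label{lem:seq}
Let $(\beta_j)_{j\ge0}$ be a bounded sequence of nonnegative numbers. Put $y_j=2^{2j/3}\beta_j$ and
\[
z_k=2^{k/2}\sum_{j\ge0}2^{-j}\min(y_j,\,2^{-k}y_j^2),\qquad k\ge1 .
\]
Then $\|z\|_{\ell^q}\le C\|\beta\|_{\ell^b}^{3/2}$. Moreover, $z_k\to0$ if $\beta_j\to0$.
\end{lemma}

\begin{proof}
We may assume $\beta\not\equiv0$. For $j\in\Z$, put $\beta_j^*=\sup_{i\ge0}2^{-|i-j|/12}\beta_i$ and $y_j^*=2^{2j/3}\beta_j^*$. Then $y_j\le y_j^*$, Young's inequality gives $\|\beta^*\|_{\ell^b(\Z)}\le C\|\beta\|_{\ell^b}$, and
\[
2^{7/12}\le y^*_{j+1}/y^*_j\le2^{3/4}.
\]
For each $k$ there is therefore a unique $n=n(k)\in\Z$ with $y^*_{n-1}<2^k\le y_n^*$. Since the ratios are less than $2$, we have $y_n^*<2^{k+1}$, and $k\mapsto n(k)$ is strictly increasing.

The sequence $2^{-j}(y_j^*)^2$ has successive ratios at least $2^{1/6}$. The sequence $2^{-j}y_j^*$ has successive ratios at most $2^{-1/4}$. Hence
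\[
z_k\le2^{-k/2}\sum_{j\le n}2^{-j}(y_j^*)^2+2^{k/2}\sum_{j>n}2^{-j}y_j^*
\le C2^{-n}(y_n^*)^{3/2}=C\big(\beta^*_{n(k)}\big)^{3/2}.
\]
The norm bound follows because $n$ is injective and $3q/2=b$. If $\beta_j\to0$, then $\beta_j^*\to0$ as $j\to+\infty$, so $z_k\to0$.
\end{proof}

\begin{lemma}\label{lem:avg}
For a divergence-free $v\in L^2$, put
\[
\kappa_j=2^{j/3}\|v_j\|_b,\qquad m_K(v)=\frac1K\sum_{k=1}^K2^k\|W_k[v]\|_q^2 .
\]
If $b<\infty$, then
\begin{equation}\label{eq:avg}
m_K(v)\le C\Big(\frac1K\sum_{j=0}^{3K}\kappa_j^b\Big)^{3/b}.
\end{equation}
For every $3\le b\le\infty$ and $v\in B^{1/3}_{b,c_0}$, we have $m_K(v)\le C\sup_j\kappa_j^3$, and $m_K(v)\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $\beta_j(x)=2^{-2j/3}G_j(x)$. By \eqref{eq:g},
\begin{equation}\label{eq:beta}
\|\beta_j\|_b\le C\sum_{i\le j}2^{-2(j-i)/3}\kappa_i .
\end{equation}
Suppose $b<\infty$. For each $x$, apply Lemma~\ref{lem:seq} to the sequence $\beta_j(x)\mathbf 1_{\{j\le3K\}}$. For $k\le K$ we have $2^{k/2}W_k(x)\le z_k$. Integrating in $x$, and then using \eqref{eq:beta} and Young's inequality, we obtain
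\[
\sum_{k=1}^K\big(2^{k/2}\|W_k\|_q\big)^q\le C^q\sum_{j\le3K}\|\beta_j\|_b^b\le C^q\sum_{j\le3K}\kappa_j^b .
\]
Since $q\ge2$ and $2/q=3/b$, Jensen's inequality gives \eqref{eq:avg}. The other assertions follow from \eqref{eq:avg}.

If $b=\infty$, apply Lemma~\ref{lem:seq} to the numbers $\|\beta_j\|_\infty$. By \eqref{eq:beta}, they are bounded by $C\sup_i\kappa_i$ and tend to $0$. Thus $2^k\|W_k\|_\infty^2$ is bounded by $C\sup_i\kappa_i^3$ and tends to $0$. The same then holds for its averages.
\end{proof}

\section{Relative energy on short intervals}\label{s:rel}

Let $(\rho,u)$ be a weak solution. Write $\Lambda=2^k$ and $h=1/(6\Lambda)$, and consider only $k\ge1$ with $h\le T$. Suppose that for each such $k$ and each $s\in\cT$ we are given a smooth divergence-free field $V_s(t,x)$, measurable in $s$, with
\begin{equation}\label{eq:adm}
\|\nabla V_s(t)\|_\infty\le\Lambda,\qquad\|V_s(t)\|_q\le Ck\|u(s)\|_q\qquad\text{for }|t-s|\le h .
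\end{equation}
We suppress the dependence on $k$, and all time variables are restricted to $[0,T]$. Put
\[
w_s=u-V_s,\qquad A_s=\partial_tV_s+V_s\cdot\nabla V_s,\qquad R_s(t)=\frac12\int\rho|w_s|^2(t,x)\,dx .
\]
Define the error $\eta_k=\eta_k'+\eta_k''$ by
\begin{align*}
\eta_k'(s)&=R_s(s)+\frac1{2\Lambda}\int_{|t-s|\le h}\int\rho|A_s|^2\,dx\,dt,\\
\eta_k''(s)&=\int_{|t-s|\le h}\int\big(|S||\nabla w_s|+|F||w_s|\big)\,dx\,dt,
\end{align*}
and let
\[
L=\liminf_{k\to\infty}\,2^k\int_0^T\eta_k(s)\,ds .
\]
We write $\fint_I$ for the average over $I$.

\begin{proposition}\label{prop:rel}
For every interval $I\subset[0,T]$ with $0<|I|\le h$,
\begin{equation}\label{eq:osc}
\fint_I\fint_IR_s(t)\,dt\,ds\le2\fint_I\eta_k,\qquad
\fint_I\fint_I|\cE(t)-\cE(s)|\,dt\,ds\le4\fint_I\eta_k .
\end{equation}
If $L<\infty$, then $\cE'$ is a measure of total variation at most $CL$. If $L=0$, then $\cE$ is constant on all of $\cT$.
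\end{proposition}

\begin{proof}
Note that $E-R_s=\int\rho\,(u\cdot V_s-\frac12|V_s|^2)$. Use $\psi=V_s$ in \eqref{eq:w2} and $\theta=\frac12|V_s|^2$ in \eqref{eq:w1}, and subtract. Since $\partial_tV_s+u\cdot\nabla V_s=A_s+w_s\cdot\nabla V_s$, we find for $s,t\in\cT$ that
\[
\cE(t)-\cE(s)=R_s(t)-R_s(s)+\int_s^t\!\!\int\big(\rho\,w_s\cdot(A_s+w_s\cdot\nabla V_s)+S:\nabla w_s-F\cdot w_s\big).
\]
At times within $h$ of $s$, \eqref{eq:adm} and Young's inequality give
\begin{equation}\label{eq:young}
\int\rho\,|w_s\cdot(A_s+w_s\cdot\nabla V_s)|\,dx\le3\Lambda R_s+\frac1{2\Lambda}\int\rho|A_s|^2\,dx .
\end{equation}
Since $3\Lambda|I|\le\frac12$, it follows that
\begin{equation}\label{eq:key}
|\cE(t)-\cE(s)-R_s(t)|\le\eta_k(s)+\frac12\fint_IR_s(\sigma)\,d\sigma\qquad\text{for }s,t\in I\cap\cT .
\end{equation}

Let $\bar R=\fint_I\fint_IR_s(t)\,dt\,ds$. This is finite, because $R_s(t)\le M(\|u(t)\|_q^2+Ck^2\|u(s)\|_q^2)$. Also $\cE\in L^1(0,T)$, and the average of $\cE(t)-\cE(s)$ over $I\times I$ is zero. Averaging \eqref{eq:key} therefore gives $\bar R\le\fint_I\eta_k+\frac12\bar R$. This is the first inequality in \eqref{eq:osc}. By \eqref{eq:key} again, the average of $|\cE(t)-\cE(s)|$ is at most $\frac32\bar R+\fint_I\eta_k$, which gives the second.

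Divide $[0,T]$ into consecutive intervals $J_n$ of equal length between $h/4$ and $h/2$, and put $I_n=J_n\cup J_{n+1}$. By \eqref{eq:osc},
\[
\sum_n\Big|\fint_{J_{n+1}}\cE-\fint_{J_n}\cE\Big|\le16\sum_n\fint_{I_n}\eta_k\le\frac{64}h\int_0^T\eta_k .
\]
The left side is the variation of the step function equal to $\fint_{J_n}\cE$ on $J_n$. These step functions converge to $\cE$ in $L^1$ as $k\to\infty$. By lower semicontinuity of the variation, $\cE'$ has total variation at most $CL$.

Suppose now that $L=0$. Then $\cE$ equals a constant $c$ almost everywhere. Fix any $t\in\cT$ and an interval $I\subset[0,T]$ of length $h$ containing $t$. Average \eqref{eq:key} in $s$ alone, and use $R_s(t)\ge0$ and \eqref{eq:osc}. This gives
\[
\cE(t)\ge c-2\fint_I\eta_k\ge c-\frac2h\int_0^T\eta_k .
\]
Hence $\cE(t)\ge c$. For the opposite inequality, observe that for $t\in\cT$,
\[
E(t)=\sup\Big\{\int\rho(t)\big(u(t)\cdot\psi-\tfrac12|\psi|^2\big)\,dx:\ \psi\in C^\infty(\T^d;\R^d),\ \dv\psi=0\Big\}.
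\]
Indeed, the integral equals $E(t)-\frac12\int\rho(t)|u(t)-\psi|^2$. The last term tends to zero along mollifications of $u(t)$, which converge in $L^q$ if $q<\infty$ and boundedly almost everywhere if $q=\infty$. By \eqref{eq:w1} and \eqref{eq:w2}, each function of $t$ in the supremum is continuous on $\cT$. Thus $E$, and hence $\cE$, is lower semicontinuous on $\cT$. Since $\cE=c$ on a dense set, $\cE(t)\le c$.
\end{proof}

\section{Proofs of the theorems}

Unless stated otherwise, we take
\begin{equation}\label{eq:choice}
V_s(t,x)=V^k[u(s)](t-s,x).
\end{equation}
Proposition~\ref{prop:V}(i) gives \eqref{eq:adm}. By Proposition~\ref{prop:V}(ii) and H\"older's inequality $\int\rho|\varphi|^2\le M\|\varphi\|_q^2$,
\begin{equation}\label{eq:eta1}
\eta_k'(s)\le CM\,\varepsilon_k(u(s))^2 .
\end{equation}

Let $(X,Y)$ be one of the pairs in Proposition~\ref{prop:V}(iii), and suppose $u\in L^r(0,T;Y)$ with $r\in\{2,3\}$. Then
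\begin{equation}\label{eq:conv}
\lim_{k\to\infty}\frac1h\iint_{|t-s|\le h}\|w_s(t)\|_X^r\,dt\,ds=0 .
\end{equation}
To see this, write $w_s(t)=(u(t)-u(s))+(u(s)-V_s(t))$. For the first term, use continuity of translations in $L^r(0,T;X)$. For the second, use Proposition~\ref{prop:V}(iii) and dominated convergence in $s$.

Recall that $u\in L^2_tH^1$ unless $S=0$. The Cauchy--Schwarz inequality and \eqref{eq:conv} therefore give
\begin{equation}\label{eq:eta2}
2^k\int_0^T\eta_k''\,ds\to0\qquad\text{whenever }u\in L^2(0,T;B^0_{2,1}).
\end{equation}

\subsection{Theorem \ref{thm:main}(A), (B) and the first part of Theorem \ref{thm:local}}

In all these cases, $u\in L^3_{t,x}$ and
\[
\sup_j2^{j/3}\|u_j\|_{L^3(0,T;L^b)}<\infty,
\]
with $b=3$ in (B) and in Theorem~\ref{thm:local}. Summing over $j$ shows that $u\in L^3_tB^0_{3,1}\subset L^2_tB^0_{2,1}$, so \eqref{eq:eta2} holds. It also shows that $\|u_{>3k}\|_{L^3_tL^b}=O(2^{-k})$. As $q\le b$, this implies $2^k\int_0^T\|u_{>3k}\|_q^2\,ds\to0$.

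The lower limit of a sequence is at most the lower limit of its Ces\`aro means. Hence \eqref{eq:eta1} and \eqref{eq:W} give
\begin{equation}\label{eq:L}
L\le CM\liminf_{k\to\infty}\int_0^T2^k\|W_k[u(s)]\|_q^2\,ds\le CM\liminf_{K\to\infty}\int_0^Tm_K(u(s))\,ds .
\end{equation}
Under (A), the right side vanishes by Lemma~\ref{lem:avg} and dominated convergence. Proposition~\ref{prop:rel} then gives \eqref{eq:bal}.

For $b=3$, inequality \eqref{eq:avg} gives $\int_0^Tm_K(u(s))\,ds\le CK^{-1}\sum_{j\le3K}\delta_j$. Take $K=\lfloor N/3\rfloor$, with $N$ running through a sequence that realizes $\Theta$. We obtain
\begin{equation}\label{eq:LTheta}
L\le CM\Theta .
\end{equation}
Proposition~\ref{prop:rel} now gives (B) and the first assertion of Theorem~\ref{thm:local}. \qed

\subsection{Theorem \ref{thm:main}(C)}

Let $d=2$ and let $v\in H^1$ be divergence free. By \eqref{eq:g} and Bernstein's inequality $\|v_i\|_4\le C2^{i/2}\|v_i\|_2$,
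\[
2^{-j/2}\|G_j\|_4\le C\sum_{i\le j}2^{-(j-i)/2}\,2^i\|v_i\|_2 .
\]
Consequently,
\begin{equation}\label{eq:2d}
\|W_k\|_2\le2^{-k}\sum_j2^{-j}\|G_j\|_4^2\le C2^{-k}\|\nabla v\|_2^2,\qquad
\|v_{>3k}\|_2\le C2^{-3k}\|\nabla v\|_2 .
\end{equation}

Let $\Omega(s)=\|\nabla u(s)\|_2^2$, which is integrable in $s$. We use the field \eqref{eq:choice} when $\Omega(s)\le2^k$, and take $V_s=0$ otherwise. Condition \eqref{eq:adm} still holds. For almost every $s$, the choice is changed for only finitely many $k$, and the bound $\|u(s)-V_s(t)\|_X\le C\|u(s)\|_Y$ persists. Thus \eqref{eq:conv} remains valid. So does \eqref{eq:eta2}, which applies because $H^1\subset B^0_{2,1}$.

When $V_s=0$, we have $\eta_k'(s)=E(s)$. By \eqref{eq:eta1} and \eqref{eq:2d}, for almost every $s$,
\[
2^k\eta_k'\le CM\big(2^{-k}\Omega^2+2^{-5k}\Omega\big)\mathbf 1_{\{\Omega\le2^k\}}+2^k\|E\|_{L^\infty}\mathbf 1_{\{\Omega>2^k\}} .
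\]
The right side tends to $0$ almost everywhere and is bounded by $(CM+\|E\|_{L^\infty})\,\Omega$. By dominated convergence, $L=0$, and Proposition~\ref{prop:rel} gives \eqref{eq:bal}. \qed

\subsection{The local part of Theorem \ref{thm:local}}

We return to the choice \eqref{eq:choice}. Let $e_s=\frac12\rho|w_s|^2$. Multiply the momentum equation by the smooth field $V_s$ and the continuity equation by $\frac12|V_s|^2$. Subtracting, and using $\dv V_s=0$, gives the distributional identity
\begin{equation}\label{eq:D}
\cD=\partial_te_s+\dv\big(e_su+pw_s-S^{\mathsf T}w_s\big)+\rho\,w_s\cdot(A_s+w_s\cdot\nabla V_s)+S:\nabla w_s-F\cdot w_s .
\end{equation}

Let $\phi\in C_c^\infty((0,T)\times\T^d)$. Fix $\zeta\in C_c^\infty(-\frac14,\frac14)$ with integral $1$, and set
\[
\phi_s(t,x)=h^{-1}\zeta\big((t-s)/h\big)\,\phi(t,x).
\]
For large $k$, we have $\phi=\int_0^T\phi_s\,ds$. Test \eqref{eq:D} with $\phi_s$, integrate in $s$, and use \eqref{eq:young}. This gives
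\begin{align*}
|\langle\cD,\phi\rangle|\le{}&C\|\phi\|_{L^\infty}\Big(\frac1{h^2}\iint_{|t-s|<h/4}R_s(t)\,dt\,ds+\frac1h\int_0^T\eta_k\Big)\\
&+\frac{C\|\phi\|_{C^1}}h\iint_{|t-s|<h/4}\int\Big(M(1+|u|)|w_s|^2+(|p|+|S|)|w_s|\Big)\,dx\,dt\,ds .
\end{align*}
We have $u\in L^3_tB^0_{3,1}$ and $p,S\in L^{3/2}_{t,x}$. The second line therefore tends to $0$, by H\"older's inequality and \eqref{eq:conv} with $X=L^3$ and $r=3$.

The squares $I_n\times I_n$ from the proof of Proposition~\ref{prop:rel} cover the strip $|t-s|<h/4$. By the first inequality in \eqref{eq:osc},
\[
\iint_{|t-s|<h/4}R_s(t)\,dt\,ds\le\sum_n2|I_n|\int_{I_n}\eta_k\le4h\int_0^T\eta_k .
\]
Taking the lower limit as $k\to\infty$ and using \eqref{eq:LTheta}, we conclude that
\[
|\langle\cD,\phi\rangle|\le CL\|\phi\|_{L^\infty}\le CM\Theta\|\phi\|_{L^\infty}.
\]
This completes the proof of Theorem~\ref{thm:local}. \qed

\subsection{Theorem \ref{thm:holder}}

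Here $q=\infty$ and $\eta_k''=0$. Constants may now depend on $\alpha$, $M$ and $\|u\|_{L^\infty_tC^\alpha}$. For almost every $s$, \eqref{eq:g} applied to $v=u(s)$ gives $\|G_j\|_\infty\le C2^{(1-\alpha)j}$. Splitting the sum in \eqref{eq:W} at $J=k/(1-\alpha)\le3k$, we find
\[
\varepsilon_k(u(s))\le C2^{-k}\sum_{j\le J}2^{(1-2\alpha)j}+C\sum_{j>J}2^{-\alpha j}\le C2^{-k\alpha/(1-\alpha)} .
\]
Given a sufficiently short interval $I\subset[0,T]$, choose $k$ with $h/2<|I|\le h$. By \eqref{eq:osc} and \eqref{eq:eta1},
\[
\fint_I\fint_I|E(t)-E(s)|\,dt\,ds\le C|I|^{2\alpha/(1-\alpha)} .
\]
Since $0<2\alpha/(1-\alpha)\le1$, the theorem follows from the Campanato--Meyers characterization of H\"older functions by their mean oscillation. \qed

\end{document}
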